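\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Vect}{\operatorname{Vect}}
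\newcommand{\Real}{\operatorname{Re}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\ssupp}{\mathit{ss}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{The Whittaker functional is a Morse group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nadler and Taylor proved that the shifted Whittaker functional of a nilpotent sheaf on $\Bun_G(X)$ is its microstalk at the nilpotent point of the Kostant section. We give a short proof. Pairing the Kostant section with deformations of its underlying bundle defines a quadratic polynomial on a chart of $\Bun_G(X)$. This polynomial is a Morse function for the global nilpotent cone, so its vanishing cycles are the microstalk. It is also homogeneous, so its vanishing cycles can be computed on the attracting locus, where they are the Whittaker functional. The shift is read off from Serre duality, with no Maslov index to compute.
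\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $G$ is a connected complex reductive group, and $X$ is a smooth connected projective complex curve, of any genus, with canonical bundle $\omega$.

\subsection{Main result}
The automorphic category of Betti geometric Langlands \cite{BN} is $\Sh_\Lambda(\Bun_G(X))$. Its objects are the sheaves whose singular support lies in the global nilpotent cone $\Lambda\subset T^*\Bun_G(X)$, a closed conic Lagrangian \cite{L,G,BD}. There are two natural functionals on this category.

The first is the Whittaker functional $\phi_{f,E}\,i^!$. It is built from the maps
\[
\CC \xleftarrow{\ f\ } \Bun_N^\omega(X) \xrightarrow{\ i\ } \Bun_G(X)
\]
and the base point $E=\rho^\vee(\omega)$, all recalled in Sect.~\ref{chart}. The second is the microstalk $\mu_\lambda$ at the point $\lambda=(E,\psi)$ where the Kostant section meets $\Lambda$. Theorem~\ref{mainthm} is the isomorphism of functors
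\beq\label{intro}
\phi_{f,E}\,i^!\,[\dim_E\Bun_{B^-}(X)]\;\simeq\;\mu_\lambda .
\eeq
It implies that the left side is exact for the perverse $t$-structure and commutes with Verdier duality.

The isomorphism \eqref{intro} is due to Nadler and Taylor \cite[Theorem 3.3.4]{NT}, and its two consequences were first obtained by F\ae rgeman and Raskin \cite{FR}. There are twisted and relative versions in \cite{Bo} and \cite{FK}. Our contribution is a shorter proof.

The proof in \cite{NT} uses the hyperbolic symmetry of \cite{DG} to replace $\phi_{f,E}\,i^!$ by vanishing cycles for a real-valued extension of $f$. That extension is neither holomorphic nor transverse to $\Lambda$. To recognize a microstalk and find the shift, one must then arrange a clean intersection, apply a contact transformation, approximate $\Lambda$ equivariantly by a conormal bundle, and compute a Maslov index.

We keep the symmetry but change the extension. Let $V\simeq H^1(X,\frg_E)$ be the deformation space of $E$, and write the Kostant section as an affine space $\psi+A$ of Higgs fields on $E$. We use $V\oplus A$ as a chart of $\Bun_G(X)$, and on it the function
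\beq\label{introg}
g(v,a)=\int_X\langle\psi+a,v\rangle .
\eeq
This function is holomorphic, and the graph of $dg$ is transverse to $\Lambda$. So its vanishing cycles are the microstalk by definition, and the four steps above are not needed. We use no result of \cite{NT}. Apart from standard sheaf theory, the inputs are that $\Lambda$ is Lagrangian and two classical facts about a regular nilpotent element.

\begin{remark}
Several ingredients have earlier sources. The idea of retracting along the hyperbolic flow comes from \cite{NT}. Our Theorem~\ref{loc} is a local variant of the hyperbolic localization of Goresky--MacPherson \cite{GM} and Braden \cite{Br}, although we prove it from scratch. Introducing dual variables as in \eqref{introg} is the method of generating functions, and Corollary~\ref{homog} is akin to the deformed dimensional reduction of \cite{DP}. Khan, Kinjo, Park and Safronov \cite{KKPS} compute the microstalk at $\lambda$ using a function of a similar shape, but appeal to \cite{NT} for the comparison with the Whittaker functional. The chart $V$ is the usual Kuranishi slice in the Dolbeault description of bundles \cite{AB}.
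\end{remark}

\subsection{Overview}
Sect.~\ref{prelim} fixes conventions. In Sect.~\ref{attract}, we show that the vanishing cycles of a homogeneous Morse function are unchanged by $!$-restriction to the attracting locus.

In Sect.~\ref{chart}, we construct the chart and the function $g$. In Sect.~\ref{morse}, we check that $g$ is Morse, and in Sect.~\ref{shift} we deduce \eqref{intro}. Sect.~\ref{tame} gives the changes needed for tame ramification.

\section{General results}

\subsection{Vanishing cycles and microstalks}\label{prelim}
Sheaves are complexes of sheaves of vector spaces over a fixed field $k$, in the analytic topology, with no finiteness condition.\footnote{Like \cite{NT}, we quote \cite{KS} for unbounded complexes. For the two facts used in the proof of Theorem~\ref{loc}, namely continuity of cohomology and proper base change, the extension follows by truncation, since all the spaces have finite cohomological dimension.} Functors are derived and dimensions are complex. For a closed subset $Z$, we write $\Gamma_Z\cF$ for the sheaf of sections of $\cF$ supported on $Z$.

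Let $g$ be a holomorphic function on a complex manifold $Y$, with $g(y_0)=0$. Set
\[
\phi_{g,y_0}\cF=(\Gamma_{\{\Real g\geq0\}}\cF)_{y_0}.
\]
We identify $dg$ with $d\Real g$. By the definition of singular support,
\beq\label{nonchar}
dg(y_0)\notin\ssupp(\cF)\quad\Longrightarrow\quad\phi_{g,y_0}\cF\simeq0 .
\eeq

Let $\Lambda\subset T^*Y$ be a closed conic complex analytic Lagrangian. Call $g$ \emph{Morse} at $y_0$ if $\xi=dg(y_0)$ is a smooth point of $\Lambda$, and the graph of $dg$ is transverse to $\Lambda$ there. In this case the Morse group
\[
\mu_\xi=\phi_{g,y_0}:\Sh_\Lambda(Y)\longrightarrow\Vect
\]
is called the \emph{microstalk} at $\xi$. Up to isomorphism it depends only on $\xi$, by \cite[Proposition 7.5.3]{KS}. The shift in that proposition is zero here, because multiplication by $\sqrt{-1}$ negates the form defining the Maslov index of three complex Lagrangians.

On $\Sh_\Lambda(Y)$, the functor $\phi_{g,y_0}$ is the stalk of the usual vanishing cycles \cite[Exercise VIII.13]{KS}. These are exact for the perverse $t$-structure \cite[Corollary 10.3.13]{KS} and commute with Verdier duality \cite{M}. When $g$ is Morse, they are a skyscraper near $y_0$ by \eqref{nonchar}. Hence the microstalk is exact and commutes with duality.\footnote{Here is a check of duality that allows infinite-dimensional stalks. Put $Z_\pm=\{\pm\Real g\geq0\}$. The sheaf $\Gamma_{Z_-}(\cF_{Z_+})$ is the restriction of $\Gamma_{Z_-}\cF$ to $Z_+\cap Z_-$. Near $y_0$ it is thus a skyscraper with stalk $\phi_{-g,y_0}\cF\simeq\phi_{g,y_0}\cF$, and so this is the costalk of $\cF_{Z_+}$. By weak constructibility, the dual of that costalk is the stalk of $\DD(\cF_{Z_+})=\Gamma_{Z_+}\DD\cF$.}

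On a smooth stack, these notions are defined using any smooth chart $\pi$, say of relative dimension $d$. Singular support and $\phi$ commute with $\pi^*=\pi^![-2d]$. The microstalk of $\cF$ is the microstalk of the perverse pullback $\pi^![-d]\cF$.

\subsection{Localization to the attracting locus}\label{attract}
Let $W=\bigoplus_{j\in\ZZ}W_j$ be a finite-dimensional graded complex vector space, and let $t\in\RR_{>0}$ act on $W_j$ by $t^j$. Then $W=W^{>0}\oplus W^{\leq0}$, and the attracting locus of the origin is
\[
\iota:W^{>0}\longrightarrow W .
\]
A sheaf defined near the origin is \emph{monodromic} if its cohomology sheaves are locally constant along the orbits.

\begin{theorem}\label{loc}
Let $\cG$ be monodromic, and let $Z\subset W$ be a closed subset with $t\cdot Z\subset Z$ for all $t\geq1$. Suppose that $\Gamma_Z\cG$ has zero stalk at every point of $W^{\leq0}\setminus\{0\}$ sufficiently near the origin. Then the natural map
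\beq\label{locmap}
(\Gamma_{Z\cap W^{>0}}\cG)_0\longrightarrow(\Gamma_Z\cG)_0
\eeq
is an isomorphism.
\end{theorem}

\begin{proof}
We may assume $W^{\leq0}\neq0$. Write points as $w=(x,y)\in W^{>0}\oplus W^{\leq0}$, and choose a Hermitian norm making the $W_j$ orthogonal. As $t$ decreases to zero, $|t\cdot x|$ decreases to zero, strictly if $x\neq0$, while $|t\cdot y|$ does not decrease.

For a neighborhood $U$ of the origin, put $U^\circ=U\setminus W^{>0}$. The cone of \eqref{locmap} has cohomology $\varinjlim_U H^n_Z(U^\circ,\cG)$. So we must show that any class $c\in H^n_Z(U^\circ,\cG)$ dies on a smaller neighborhood. We may take $U=\{|x|<2b,\ |y|<2b\}$, with $b$ so small that $\Gamma_Z\cG$ vanishes on $U^\circ\cap W^{\leq0}$.

\emph{The class vanishes on a horn.} The cohomology of a closed subset of a manifold is the colimit of the cohomology of its open neighborhoods \cite[Remark 2.6.9]{KS}. Applying this to $\Gamma_Z\cG$, we find an open set $O\subset U^\circ$, containing $U^\circ\cap W^{\leq0}$, on which $c$ vanishes.

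For $0<r\leq b$, let $\epsilon(r)$ be half the distance from the compact set $\{0\}\times\{r\leq|y|\leq b\}$ to $W\setminus O$. For $r\geq b$, put $\epsilon(r)=\epsilon(b)$. Then $\epsilon$ is positive, continuous and nondecreasing, and $\epsilon(b)\leq b/2$. Define
\[
U_1=\{|x|<\epsilon(b),\ |y|<b\}\subset U,\qquad
C=\{(x,y)\in U_1^\circ : |x|\leq\epsilon(|y|)\}.
\]
The horn $C$ is contained in $O$.

\emph{The flow retracts $U_1^\circ$ onto the horn.} For $w=(x,y)\in U_1^\circ$, the ratio
\[
\theta(t,w)=|t\cdot x|\,/\,\epsilon(|t\cdot y|)
\]
is continuous in $(t,w)$ and tends to zero with $t$. It is strictly increasing in $t$, unless $x=0$, when it is zero. Hence
\[
\tau(w)=\max\{t\in(0,1] : \theta(t,w)\leq1\}
\]
is well defined and continuous in $w$. If $\tau(w)<1$ and $\tau(w)\leq t\leq1$, then
\[
\epsilon(|t\cdot y|)\leq|t\cdot x|\leq|x|<\epsilon(b),
\]
which forces $|t\cdot y|<b$. So the path from $w$ to $\tau(w)\cdot w$ stays in $U_1^\circ$. We obtain a homotopy
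\[
\gamma:[0,1]\times U_1^\circ\longrightarrow U_1^\circ,\qquad\gamma_u(w)=\tau(w)^u\cdot w,
\]
from the identity $\gamma_0$ to a map $\gamma_1$ with image in $C$.

\emph{The retraction preserves the class.} Let $p:[0,1]\times U_1^\circ\to U_1^\circ$ be the projection. The complement of $Z$ is stable under all $t\leq1$, so $\gamma^{-1}(Z)\subset p^{-1}(Z)$. Thus $c$ pulls back to a class
\[
\gamma^*c\in H^n_Z(U_1^\circ,\,p_*\gamma^*\cG).
\]
Since $\cG$ is monodromic, the cohomology sheaves of $\gamma^*\cG$ are constant on the fibers of $p$. By proper base change, restriction $p_*\gamma^*\cG\to\gamma_u^*\cG$ is an isomorphism for each $u$. Now $\gamma_1^*c=0$, because $\gamma_1$ factors through $O$. Therefore $\gamma^*c=0$, and so $c|_{U_1^\circ}=\gamma_0^*c=0$.
\end{proof}

\begin{cor}\label{homog}
Let $g$ be a polynomial on $W$ with $g(t\cdot w)=t\,g(w)$, and suppose $g$ is Morse for $\Lambda$ at the origin. For monodromic $\cG$ with singular support in $\Lambda$, there is a natural isomorphism
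\[
\phi_{g\circ\iota,0}\,\iota^!\cG\xrightarrow{\ \sim\ }\phi_{g,0}\,\cG .
\]
\end{cor}

\begin{proof}
This is \eqref{locmap} for the invariant set $Z=\{\Real g\geq0\}$. Since $g$ has positive weight, it vanishes on $W^{\leq0}$. Since $g$ is Morse, $dg(w)\notin\Lambda$ for all small $w\neq0$. So the hypothesis of Theorem~\ref{loc} follows from \eqref{nonchar}.
\end{proof}

\begin{ex}
Give the coordinates $x,y$ on $\CC^2$ the weights $1,-1$, and take $\cG=k_{\{x=0\}}$. The function $g=x$ is not Morse, and the two sides of the corollary are $k[-2]$ and $k$. Now add a coordinate $a$ of weight $2$, pull back $\cG$, and take $g=x+ay$. On the attracting locus this function is still $x$. But it is now Morse, and both sides are $k[-2]$. Below, the Hitchin base will play the role of $a$.
\end{ex}

\begin{remark}
For a polynomial $f$ of positive weight on $W^{>0}$, the set $Z=\{\Real f(x)\geq|y|^2\}$ meets $W^{\leq0}$ only at the origin and is stable under $t\geq1$. For this $Z$, Theorem~\ref{loc} recovers \cite[Theorem 2.2.2]{NT}.
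\end{remark}

\section{Application to nilpotent sheaves}

Fix opposite Borel subgroups $B,B^-\subset G$, with unipotent radicals $N,N^-$ and intersection $T$. Identify $\frg$ with $\frg^*$ by a nondegenerate invariant symmetric form $\langle\,,\rangle$. The half sum $\rho^\vee$ of the positive coroots gives a grading $\frg=\bigoplus\frg_j$, with $\frn=\frg_{>0}$ and $\frb^-=\frg_{\leq0}$.

Let $\psi\in\frg_{-1}$ be the regular nilpotent element for which $\langle\psi,-\rangle$ is the sum of the simple root coordinates. Let $\chi:\frg\to\frc=\frg/\!/G$ be the characteristic polynomial. We need two facts, the first from $\mathfrak{sl}_2$-theory and the second from Kostant's criterion for regularity \cite[Theorem 9]{Ko}.
\begin{enumerate}
\item[(K1)] The map $\ad\psi:\frg_j\to\frg_{j-1}$ is injective for $j>0$ and surjective for $j\leq0$.
\item[(K2)] The kernel of $d\chi_\psi$ is $[\psi,\frg]$.
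\end{enumerate}

\subsection{The Whittaker functional in a Dolbeault chart}\label{chart}
A square root of $\omega$ determines a $T$-bundle $\rho^\vee(\omega)$. We write $E$ for it and for every bundle induced from it. A graded subspace $\frakm\subset\frg$ gives a vector bundle $\frakm_E=\bigoplus\frakm_j\otimes\omega^j$. Coherent cohomology is always taken on $X$, and $h^n=\dim H^n$.

The stack $\Bun_N^\omega(X)$ parametrizes $B$-bundles whose induced $T$-bundle is identified with $\rho^\vee(\omega)$, and $i$ is induction to $G$. Each simple root attaches to such a bundle a class in $H^1(\omega)$. The function $f$ is the sum of these classes under the trace $\int_X:H^1(\omega)\simeq\CC$.

Covectors to $\Bun_G(X)$ are Higgs fields $\sigma$, and $\Lambda$ is defined by $\chi(\sigma)=0$. Since $\frg_{-1}\otimes\omega^{-1}\otimes\omega$ is trivial, $\psi$ is a Higgs field on $E$. This is the point $\lambda=(E,\psi)\in\Lambda$.

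Choose a graded complement $\frs$ to $[\psi,\frn]$ in $\frb$. By (K1), it is also a complement to $[\psi,\frg]$ in $\frg$. Put
\[
A=H^0(\frs_E\otimes\omega),
\]
so that $\psi+A$ is the Kostant section. In each degree, $\ad\psi:\frg_E\to\frg_E\otimes\omega$ is a constant linear map tensored with a line bundle. Therefore
\begin{align}
H^0(\frg_E\otimes\omega)&=[\psi,H^0(\frg_E)]\oplus A,\label{splitg}\\
H^0(\frb_E\otimes\omega)&=[\psi,H^0(\frn_E)]\oplus A.\label{splitb}
\end{align}

For each $j$, choose a space $V_j$ of smooth $(0,1)$-forms with values in $\frg_j\otimes\omega^j$ that maps isomorphically to $H^1(\frg_j\otimes\omega^j)$. Put
\[
V=\bigoplus V_j,\qquad W=V\oplus A .
\]
Grade $W$ by giving $V_j$ weight $j$, and the summand $H^0(\frs_j\otimes\omega^{j+1})$ of $A$ weight $j+1$. Since $\frs\subset\frb$, we have $W^{>0}=V^{>0}\oplus A$.

Every $\dbar$-operator on a curve is integrable. So the operators $\dbar+v$ on $E$, for $v\in V$, define a holomorphic family of $G$-bundles $E_v$. For $v\in V^{>0}$, the form $v$ takes values in $\frn_E$, and $E_v$ comes from $\Bun_N^\omega(X)$. Sending $(v,a)$ to $E_v$ thus gives a commutative square of analytic stacks
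\beq\label{square}
\begin{tikzcd}
W^{>0}\arrow[r,"\iota"]\arrow[d,"\pi_+"'] & W\arrow[d,"\pi"]\\
\Bun_N^\omega(X)\arrow[r,"i"] & \Bun_G(X).
\end{tikzcd}
\eeq
Finally, define
\beq\label{defg}
g:W\longrightarrow\CC,\qquad g(v,a)=\int_X\langle\psi+a,v\rangle .
\eeq

\begin{prop}\label{chartprop}
\begin{enumerate}
\item[(a)] Near the origin, $\pi$ and $\pi_+$ are smooth, of relative dimensions
\[
d=\dim A+h^0(\frg_E),\qquad d_+=\dim A+h^0(\frn_E).
\]
\item[(b)] The pullback along $\pi$ of any sheaf is monodromic.
\item[(c)] We have $g(t\cdot w)=t\,g(w)$ and $g\circ\iota=f\circ\pi_+$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) At the origin, the differentials send $(v,a)$ to the Dolbeault class of $v$ in $H^1(\frg_E)$ and $H^1(\frn_E)$ respectively. They are surjective with kernel $A$. The targets are smooth stacks, of dimensions $h^1(\frg_E)-h^0(\frg_E)$ and $h^1(\frn_E)-h^0(\frn_E)$, and the claim follows.

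(b) The element $t^{\rho^\vee}=\exp(\log t\cdot\rho^\vee)\in T$ is an automorphism of $E$, and carries $\dbar+v$ to $\dbar+t\cdot v$. So the family of bundles is trivial along each orbit.

(c) The Higgs field $\psi$ pairs only with $V_1$, and the weight $j+1$ part of $A$ pairs only with $V_{-j}$. Hence $g$ has weight one. As $\frb$ is orthogonal to $\frn$, the restriction of $g$ to $W^{>0}$ is $\int_X\langle\psi,v\rangle$. This is the sum of the classes of the simple root components of $v$, which is $f(E_v)$.
\end{proof}

\subsection{The Kostant section as a Morse function}\label{morse}
Let $\Lambda_W\subset T^*W$ be the pullback of $\Lambda$ to a neighborhood of the origin where $\pi$ is smooth. It parametrizes triples $(v,a,\sigma)$, where $\sigma$ is a smooth section of $\frg_E\otimes\omega$ satisfying
\beq\label{higgs}
\dbar\sigma+[v,\sigma]=0,\qquad\chi(\sigma)=0 .
\eeq
Such a triple is embedded in $T^*W$ as the covector $(v',a')\mapsto\int_X\langle\sigma,v'\rangle$ at $(v,a)$. On the other hand,
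\beq\label{dg}
dg_{(v,a)}(v',a')=\int_X\langle\psi+a,v'\rangle+\int_X\langle a',v\rangle .
\eeq
So $dg(0)$ is the point $(0,0,\psi)$ of $\Lambda_W$, which is the pullback of $\lambda$.

\begin{prop}\label{morseprop}
The function $g$ is Morse for $\Lambda_W$ at the origin. In particular, $\lambda$ is a smooth point of $\Lambda$.
\end{prop}

\begin{proof}
Let $(\dot v,\dot a,\dot\sigma)$ be a Zariski tangent vector to $\Lambda_W$ at $dg(0)$. Linearizing \eqref{higgs} and using (K2) gives
\beq\label{lin}
\dbar\dot\sigma=[\psi,\dot v],\qquad\dot\sigma\text{ takes values in }[\psi,\frg].
\eeq
Suppose this vector is also tangent to the graph of $dg$. By \eqref{dg}, this means
\beq\label{graph}
\int_X\langle a',\dot v\rangle=0\quad(a'\in A),\qquad
\int_X\langle\dot\sigma-\dot a,v'\rangle=0\quad(v'\in V).
\eeq
For any $u\in H^0(\frg_E)$, Stokes' theorem gives
\beq\label{stokes}
\int_X\langle[\psi,u],\dot v\rangle=-\int_X\langle u,[\psi,\dot v]\rangle=-\int_X\dbar\langle u,\dot\sigma\rangle=0 .
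\eeq
Thus $\dot v$ is orthogonal to both summands of \eqref{splitg}, and $\dot v=0$ by Serre duality. Now $\dot\sigma$ is holomorphic by \eqref{lin}, so the second half of \eqref{graph} and Serre duality give $\dot\sigma=\dot a$. But $\dot\sigma$ takes values in $[\psi,\frg]$ and $\dot a$ in its complement $\frs$. Hence both vanish.

So the Zariski tangent space of $\Lambda_W$ meets the tangent space of the graph trivially, and in particular has dimension at most $\dim W$. Being Lagrangian, $\Lambda_W$ has dimension $\dim W$ at every point. It is therefore smooth at $dg(0)$, and transverse to the graph there.
\end{proof}

\subsection{The shift}\label{shift}
We can now compare the two functionals.

\begin{theorem}\label{mainthm}
There is an isomorphism of functors
\[
\phi_{f,E}\,i^!\,[\dim_E\Bun_{B^-}(X)]\;\simeq\;\mu_\lambda:\Sh_\Lambda(\Bun_G(X))\longrightarrow\Vect .
\]
Consequently the left side is exact for the perverse $t$-structure and commutes with Verdier duality.
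\end{theorem}

\begin{proof}
By Propositions~\ref{chartprop} and \ref{morseprop}, Corollary~\ref{homog} applies to $g$ and $\pi^!\cF$ for any $\cF\in\Sh_\Lambda(\Bun_G(X))$. Naturally in $\cF$, we get
\begin{align*}
\mu_\lambda\cF&=\phi_{g,0}\,\pi^!\cF\,[-d] &&\text{since $g$ is Morse,}\\
&\simeq\phi_{g\circ\iota,0}\,\iota^!\pi^!\cF\,[-d] &&\text{by Corollary~\ref{homog},}\\
&\simeq\phi_{f\circ\pi_+,0}\,\pi_+^!\,i^!\cF\,[-d] &&\text{by \eqref{square} and Proposition~\ref{chartprop}(c),}\\
&\simeq\phi_{f,E}\,i^!\cF\,[2d_+-d] &&\text{since $\pi_+^!=\pi_+^*[2d_+]$.}
\end{align*}
As $\ad\psi$ is injective on $\frn$, the splitting \eqref{splitb} and Serre duality give
\[
d_+=h^0(\frb_E\otimes\omega)=h^1(\frb^-_E).
\]
Also $d-d_+=h^0(\frb^-_E)$. Therefore
\[
2d_+-d=h^1(\frb^-_E)-h^0(\frb^-_E)=\dim_E\Bun_{B^-}(X).
\]
Exactness and duality hold for every microstalk, as recalled in Sect.~\ref{prelim}.
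\end{proof}

\subsection{Tame ramification}\label{tame}
The same argument gives the ramified version \cite[Theorem 3.4.1]{NT}. Let $S\subset X$ be a finite set. In this section $E=\rho^\vee(\omega(S))$, with a fixed trivialization over $S$ lifting the residue trivialization of $\omega(S)$. Accordingly $\frakm_E=\bigoplus\frakm_j\otimes\omega(S)^j$.

Write $\Bun_{G,N^-}(X,S)$ and $\Bun_{B^-,N^-}(X,S)$ for the stacks of $G$-bundles and $B^-$-bundles with an $N^-$-reduction over $S$. Write $\Bun_N^{\omega(S)}(X,S)$ for the stack of $B$-bundles with induced $T$-bundle $E$ and a compatible trivialization over $S$. The maps $i$ and $f$ are defined as before. The Lagrangian $\Lambda\subset T^*\Bun_{G,N^-}(X,S)$ consists of the Higgs fields with at most simple poles at $S$, with $\chi(\sigma)=0$, and with residues in $\frn^-$ (see \cite{NY}). It again contains $\lambda=(E,\psi)$.

\begin{theorem}
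On $\Sh_\Lambda(\Bun_{G,N^-}(X,S))$, there is an isomorphism of functors
\[
\phi_{f,E}\,i^!\,[\dim_E\Bun_{B^-,N^-}(X,S)]\;\simeq\;\mu_\lambda .
\]
Consequently the left side is exact and commutes with Verdier duality.
\end{theorem}

\begin{proof}
Deformations and Higgs fields are now governed by the Serre dual bundles
\[
\cK=\frn^-_E\oplus\frb_E(-S),\qquad\cM=(\frn_E\otimes\omega)\oplus(\frb^-_E\otimes\omega(S)),
\]
which inherit the grading of $\frg$. Let $V$ be a graded space of Dolbeault representatives for $H^1(\cK)$ that vanish near $S$. Let $A$ be a graded complement to $[\psi,H^0(\cK_{>0})]$ in $H^0(\cM_{\geq0})$. Define $W$, its weights, $\pi$, $\pi_+$ and $g$ as before.

Parts (a) and (c) of Proposition~\ref{chartprop} hold with $\cK,\cK_{>0}$ in place of $\frg_E,\frn_E$. Part (b) holds for sheaves with singular support in $\Lambda$. Indeed, along an orbit the bundle is constant and only the $N^-$-reductions move, under the action of $T^S$. The residue condition says that $\Lambda$ annihilates the $T^S$-orbits, so such sheaves are locally constant along them \cite[Proposition 5.4.5]{KS}.

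In the proof of Proposition~\ref{morseprop}, the residues of $\dot\sigma$ now lie in $\frn^-$. So for $u\in H^0(\frb^-_E\oplus\cK_{>0})$, the form $\langle u,\dot\sigma\rangle$ has no poles, and \eqref{stokes} holds. By (K1) we have $[\psi,H^0(\frb^-_E)]=H^0(\cM_{<0})$, so these sections $[\psi,u]$ together with $A$ span $H^0(\cM)$. As before, we conclude that $\dot v=0$ and $\dot\sigma=\dot a$.

This last section takes values in $\frb\cap[\psi,\frg]=[\psi,\frn]$, so it equals $[\psi,u]$ for a unique $u\in H^0(\frn_E)$. Its residues lie in $\frb\cap\frn^-=0$, so $u$ vanishes on $S$. Hence $\dot a\in A\cap[\psi,H^0(\cK_{>0})]=0$, and $g$ is Morse.

The proof of Theorem~\ref{mainthm} now applies, with
\[
d_+=h^0(\cM_{\geq0})=h^1(\cK_{\leq0}),\qquad d-d_+=h^0(\cK_{\leq0}).
\]
The shift is $h^1(\cK_{\leq0})-h^0(\cK_{\leq0})=\dim_E\Bun_{B^-,N^-}(X,S)$.
\end{proof}

\end{document}
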